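\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.6cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\Acal{\mathcal{A}}
\newcommand\Mcal{\mathcal{M}}
\newcommand\Pcal{\mathcal{P}}
\newcommand\Vcal{\mathcal{V}}
\newcommand\Wcal{\mathcal{W}}
\newcommand\igot{\mathfrak{i}}
\newcommand\pgot{\mathfrak{p}}
\newcommand\Flux{\mathrm{Flux}}
\newcommand\wt{\widetilde}
\newcommand\di{\partial}

\begin{document}

\begin{center}
{\bf\LARGE Embedded minimal surfaces of finite total curvature\\[2mm] with prescribed conformal type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

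\vspace*{6mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We show that the complement of any nonempty finite set in any compact Riemann surface is the conformal type of a complete embedded minimal surface of finite total curvature in $\R^5$. This answers the five-dimensional case of a question raised by Alarc\'on and Vrhovnik. The total curvature can be bounded linearly in the genus and the number of ends. More generally, for $n\ge5$ every complete minimal surface of finite total curvature in $\R^n$ is a limit of embedded ones with the same conformal structure and flux, the same jets at finitely many given points, and the same expansions to any given order at all ends but one.

We also prove that every smooth affine algebraic curve embeds in $\C^3$ as an algebraic null curve.

\medskip
\noindent{\bf Keywords}\hspace*{0.1cm} minimal surface, finite total curvature, embedding, null curve, interpolation.

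\medskip
\noindent{\bf MSC (2020)}\hspace*{0.1cm} 53A10, 53C42, 30E10, 14H50}
\end{quote}

\section{Introduction and main results}\label{sec:intro}

A complete orientable minimal surface of finite total curvature in $\R^n$ is conformally a compact Riemann surface with finitely many punctures, that is, a smooth affine algebraic curve (Chern and Osserman \cite{CO}). It is classical that every such curve embeds algebraically in $\C^3$. Hence every such conformal type is realized by a complete embedded minimal surface of finite total curvature in $\R^6$. We prove that five dimensions are enough.

\begin{theorem}[Embedding theorem for finite total curvature]\label{th:main}
Let $\Sigma$ be a compact Riemann surface of genus $g$ and let $E\subset\Sigma$ be a set of $s\ge1$ points. There is a complete conformal minimal embedding $\Sigma\setminus E\to\R^5$ whose total curvature is at most $2\pi(30g+12s)$ in absolute value.
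\end{theorem}

The bound has the correct order of growth, since the Chern--Osserman inequality gives the lower bound $2\pi(2g-2+2s)$.

Alarc\'on and Vrhovnik \cite{AV} record as an open question whether every finitely punctured compact Riemann surface has a complete conformal minimal embedding of finite total curvature in $\R^4$, or even in $\R^5$. Theorem \ref{th:main} settles the question in $\R^5$. We do not settle it in $\R^4$. Algebraic curves in $\C^2$ do not help there: a smooth affine plane curve carries a nowhere vanishing regular $1$-form, so a canonical divisor is supported on its punctures, and this is a special condition if $g\ge2$. In $\R^3$ the answer is negative, because the plane and the catenoid are the only embedded examples of genus zero (L\'opez and Ros \cite{LR}).

Earlier work provides either embeddedness or finite total curvature. Alarc\'on, Forstneri\v c, and L\'opez \cite{AFL} embedded every open Riemann surface properly in $\R^5$ as a conformal minimal surface, and Alarc\'on and Castro-Infantes \cite{AC} added jet-interpolation. Neither construction controls the total curvature. The embeddings in \cite{AV} have prescribed ends of finite total curvature, but their total curvature is not controlled either. On the other side, following Pirola \cite{Pi} and Alarc\'on, Castro-Infantes, and L\'opez \cite{ACL}, Alarc\'on and L\'opez proved a Runge theorem for complete \emph{immersions} of finite total curvature with arbitrary punctures \cite{AL}; they recently treated the non-orientable case in \cite{AL2}. The following result removes the self-intersections of any such orientable immersion in dimension at least five.

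\begin{theorem}[General position with finite total curvature]\label{th:gp}
Let $\Sigma$ and $E$ be as above, and let $X\colon\Sigma\setminus E\to\R^n$ $(n\ge5)$ be a complete conformal minimal immersion of finite total curvature. Choose an end $e\in E$, a finite set $\Lambda\subset\Sigma\setminus E$ on which $X$ is injective, and $k\in\N$. Then there are complete conformal minimal embeddings $X^j\colon\Sigma\setminus E\to\R^n$ $(j\in\N)$ of finite total curvature such that:
\begin{enumerate}[\rm (I)]
\item $X^j-X$ extends harmonically to $\Sigma\setminus\{e\}$, and tends to zero uniformly on compact subsets of $\Sigma\setminus\{e\}$ as $j\to\infty$.
\item $X^j-X$ vanishes to order at least $k$ at every point of $\Lambda\cup(E\setminus\{e\})$.
\item $\Flux_{X^j}=\Flux_X$.
\end{enumerate}
\end{theorem}

The ends of $X$ other than $e$ need not be embedded or disjoint from one another. The theorem is optimal in two respects. It fails for $n=4$, where transverse double points are stable. Also, one end has to be left free, since a harmonic map $\Sigma\to\R^n$ is constant.

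Together with \cite{AL} it yields a finite total curvature counterpart of \cite[Theorem 1.2(IV)]{AC}.

\begin{corollary}[Runge approximation with jet-interpolation by embeddings]\label{co:runge}
Let $M=\Sigma\setminus E$ be as above, $K\subset M$ a smoothly bounded compact Runge domain, and $\Lambda$ a finite subset of its interior. Let $X$ be a conformal minimal immersion of a neighborhood of $K$ into $\R^n$ $(n\ge5)$ which is injective on $\Lambda$, and let $\pgot\colon H_1(M;\Z)\to\R^n$ be a homomorphism agreeing with $\Flux_X$ on closed curves in $K$. Then $X$ is a uniform limit on $K$ of complete conformal minimal embeddings $M\to\R^n$ of finite total curvature, which have flux $\pgot$ and agree with $X$ to any given finite order at the points of $\Lambda$.
\end{corollary}

Let us describe the method. The general position theorems in \cite{AF,AFL,AC} use Abraham's transversality argument \cite{Ab}. They construct a spray which moves the difference $X(p)-X(q)$ in all directions, for $(p,q)$ in a compact set of pairs and for small values of the parameter. The whole surface is then reached by infinitely many successive perturbations, and finiteness of the total curvature is lost in the limit. Here a single finite-dimensional family has to deal with all pairs at once, including those that approach the ends.

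We start from the key idea of Alarc\'on and Castro-Infantes \cite{AC}. The integrals of the Weierstrass data along arcs ending at marked points are treated as additional periods, and are controlled together with the true periods by deformations that do not change the jets at those points. We apply this idea to a shear of the null quadric along an isotropic $2$-plane. In $\R^4$ this shear is the familiar deformation that changes one factor of the Gauss map and keeps the other; see Hoffman and Osserman \cite{HO}. It is \emph{linear} in the parameter, so domination at one value of the parameter implies domination at every value. It is also \emph{algebraic}, so the Noetherian property can replace compactness of the set of pairs. No asymptotic analysis of the ends is needed. The curvature bound in Theorem \ref{th:main} comes from an explicit version of the same family, written with an integration-free formula of the type studied by Eisenhart \cite{Ei}.

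The method also applies to null curves. Recall that a holomorphic immersion $F\colon M\to\C^3$ is \emph{null} if $dF_1^2+dF_2^2+dF_3^2=0$. Alarc\'on and Forstneri\v c \cite{AF} found proper holomorphic null embeddings of all open Riemann surfaces in $\C^3$. Algebraic null \emph{immersions} of affine curves are provided by \cite{AL} and by Alarc\'on and L\'arusson \cite{ALa}. We obtain both properties at once.

\begin{theorem}[Algebraic null embeddings]\label{th:null}
Every smooth affine algebraic curve $M$ admits a proper algebraic null embedding into $\C^3$. Moreover, every holomorphic null immersion $M\to\C^3$ is a limit of such embeddings, uniformly on compact sets.
\end{theorem}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and introduces the shear. In Section \ref{sec:arcs} we prove the two lemmas on periods along arcs. Theorem \ref{th:gp} and Corollary \ref{co:runge} are proved in Section \ref{sec:gp}, Theorem \ref{th:main} in Section \ref{sec:main}, and Theorem \ref{th:null} in Section \ref{sec:null}.

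\section{Preliminaries}\label{sec:prelim}

We write $\igot=\sqrt{-1}$. Throughout, $\Sigma$ is a compact connected Riemann surface of genus $g$, $E\subset\Sigma$ is a nonempty finite set, and $M=\Sigma\setminus E$.

\subsection{Regular fu\-nc\-tions and systems of curves}\label{ss:curves}
A function or $1$-form is \emph{regular} on $M$ if it is holomorphic on $M$ and meromorphic on $\Sigma$. We denote the ring of regular functions by $\Acal(M)$. If a regular $1$-form is exact on $M$, its primitives are regular.

Let $p_0,p_1,\ldots,p_r$ be distinct points of $M$. By a \emph{system of curves} for these points we mean smooth closed Jordan curves through $p_0$ forming a basis of $H_1(M;\Z)$, together with a smooth Jordan arc from $p_0$ to each of $p_1,\ldots,p_r$, such that any two of these curves meet only at $p_0$. Such systems exist. Their union $\Gamma$ is Runge, meaning that $M\setminus\Gamma$ has no relatively compact component, because $H_1(\Gamma;\Z)$ injects into $H_1(M;\Z)$. By the Mergelyan--Bishop theorem \cite{Bi} and the Runge theorem on compact surfaces \cite{Ro},
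\begin{equation}\label{eq:dense}
\text{every continuous function $\Gamma\to\C$ is a uniform limit of functions in $\Acal(M)$.}
\end{equation}

\subsection{Minimal surfaces of finite total curvature}\label{ss:ftc}
A map $X\colon M\to\R^n$ is a conformal minimal immersion precisely when $\phi=(\phi_1,\ldots,\phi_n)=2\di X$ is holomorphic, has no zeros, and satisfies $\sum_i\phi_i^2=0$. Then $X=\Re\int\phi$, and we set $\Flux_X(C)=\Im\int_C\phi$ for closed curves $C$.

Such an $X$ is complete and of finite total curvature if and only if $\phi$ is regular on $M$ and has a pole at every point of $E$. In that case $X$ is a proper map, and the absolute value of its total curvature is
\begin{equation}\label{eq:TC}
2\pi(2g-2+\nu),
\end{equation}
where $\nu$ is the number of poles of $\phi$ counted with multiplicity; see \cite{CO,HO,JM}. In particular, such an $X$ is an embedding as soon as it is injective.

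The next result is used only in Corollary \ref{co:runge} and Theorem \ref{th:null}.

\begin{theorem}[Alarc\'on and L\'opez \cite{AL}]\label{th:AL}
Let $K\subset M$ be a smoothly bounded compact Runge domain and $\Lambda$ a finite subset of its interior. Let $X$ be a conformal minimal immersion of a neighborhood of $K$ into $\R^n$ $(n\ge3)$, and let $\pgot\colon H_1(M;\Z)\to\R^n$ be a homomorphism agreeing with $\Flux_X$ on closed curves in $K$. Then $X$ is a uniform limit on $K$ of complete conformal minimal immersions $M\to\R^n$ of finite total curvature, which have flux $\pgot$ and agree with $X$ to any given finite order on $\Lambda$.
\end{theorem}

\subsection{The isotropic shear}
For $n\ge5$ put
\begin{equation}\label{eq:ab}
\alpha_1=\phi_1+\igot\phi_2,\quad \beta_1=\phi_1-\igot\phi_2,\quad
\alpha_2=\phi_3+\igot\phi_4,\quad \beta_2=\phi_3-\igot\phi_4.
\end{equation}
The nullity condition becomes
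\begin{equation}\label{eq:null}
\alpha_1\beta_1+\alpha_2\beta_2+\phi_5^2+\cdots+\phi_n^2=0.
\end{equation}
We identify $\R^n$ with $\C^2\times\R^{n-4}$ by means of the coordinates $X_1+\igot X_2$ and $X_3+\igot X_4$.

\begin{lemma}\label{lem:shear}
Let $X\colon M\to\R^n$ $(n\ge5)$ be a conformal minimal immersion such that $\phi=2\di X$ is regular and $\phi_5$ has a pole at every point of $E$. Suppose that $\gamma,u,v\in\Acal(M)$ satisfy
\begin{equation}\label{eq:uv}
du=\gamma\alpha_1,\qquad dv=\gamma\alpha_2.
\end{equation}
Then
\begin{equation}\label{eq:shear}
\wt X=X+\big(\tfrac12\bar v,\,-\tfrac12\bar u,\,0\big)\colon M\to\C^2\times\R^{n-4}
\end{equation}
is a complete conformal minimal immersion of finite total curvature with $\Flux_{\wt X}=\Flux_X$.
\end{lemma}

\begin{proof}
We have $2\,d(X_1+\igot X_2)=\alpha_1+\bar\beta_1$ and $2\,d(X_3+\igot X_4)=\alpha_2+\bar\beta_2$. Thus $\wt\phi=2\di\wt X$ is obtained from $\phi$ by replacing $(\beta_1,\beta_2)$ with $(\beta_1+\gamma\alpha_2,\beta_2-\gamma\alpha_1)$ and keeping the other forms in \eqref{eq:null}. At each point this is an invertible linear transformation preserving the left-hand side of \eqref{eq:null}. Hence $\wt\phi$ is null and has no zeros. It is regular, and $\wt\phi_5=\phi_5$ has a pole at every point of $E$. Finally, $\wt\phi-\phi$ is exact.
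\end{proof}

\section{Periods along arcs}\label{sec:arcs}

The first lemma is a linear, algebraic form of the period domination on loops and arcs in \cite[Sections 3 and 4]{AC}.

\begin{lemma}\label{lem:periods}
Let $\omega_1,\ldots,\omega_m$ be regular $1$-forms on $M$ which are linearly independent over $\C$, and let $C_1,\ldots,C_l$ be a system of curves. Then the linear map
\[
\Acal(M)\ni\gamma\longmapsto\Big(\int_{C_a}\gamma\,\omega_i\Big)_{1\le a\le l,\ 1\le i\le m}\in\C^{lm}
\]
is surjective.
\end{lemma}

\begin{proof}
Suppose that constants $c_{ai}$ satisfy $\sum_{a,i}c_{ai}\int_{C_a}\gamma\omega_i=0$ for all $\gamma\in\Acal(M)$. By \eqref{eq:dense} the same holds for every continuous function $\gamma$ on $\bigcup_aC_a$. Taking $\gamma$ with support in $C_a\setminus\{p_0\}$, we see that the holomorphic form $\sum_ic_{ai}\omega_i$ vanishes along $C_a$. It therefore vanishes identically, and so $c_{ai}=0$ for all $a$ and $i$.
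\end{proof}

The second lemma lets the endpoints of the arcs range over the whole of $M$, while the space of multipliers stays finite-dimensional.

\begin{lemma}\label{lem:finite}
Let $\omega_1,\ldots,\omega_m$ be as in Lemma \ref{lem:periods} and let $\Lambda\subset M$ be a nonempty finite set. Denote by $\Vcal$ the vector space of those $\gamma\in\Acal(M)$ for which $(\gamma\omega_1,\ldots,\gamma\omega_m)$ has a primitive $I_\gamma\colon M\to\C^m$ vanishing on $\Lambda$. Set
\begin{equation}\label{eq:pairs}
\Pcal=\{(p,q)\in M\times M: p\ne q\}\setminus(\Lambda\times\Lambda).
\end{equation}
There is a finite-dimensional subspace $W\subset\Vcal$ such that the linear map
\begin{equation}\label{eq:diff}
W\ni\gamma\longmapsto I_\gamma(q)-I_\gamma(p)\in\C^m
\end{equation}
is surjective for every $(p,q)\in\Pcal$.
\end{lemma}

\begin{proof}
First fix $(p,q)\in\Pcal$. By symmetry we may assume that $q\notin\Lambda$. Take a system of curves for the points of $\Lambda\cup\{p,q\}$ with base point $p_0\in\Lambda$. Given $z\in\C^m$, Lemma \ref{lem:periods} provides $\gamma\in\Acal(M)$ such that the integral of $(\gamma\omega_1,\ldots,\gamma\omega_m)$ equals $z$ along the arc ending at $q$ and vanishes along all the other curves. Then $\gamma\in\Vcal$, $I_\gamma(p)=0$, and $I_\gamma(q)=z$. So for this pair, \eqref{eq:diff} is surjective on some finite-dimensional subspace of $\Vcal$.

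Now let $W\subset\Vcal$ be any finite-dimensional subspace, and let $B(W)\subset\Pcal$ be the set of pairs for which \eqref{eq:diff} is not surjective. In a basis of $W$, the matrix of \eqref{eq:diff} has regular functions on $M\times M$ as entries, since each $I_\gamma$ is regular. The set $B(W)$ is defined by the vanishing of the $m\times m$ minors, so it is Zariski closed in the quasi-affine variety $\Pcal$.

The Zariski topology is Noetherian, so we can choose $W$ for which $B(W)$ is minimal under inclusion. Suppose that $B(W)$ contains a pair $(p,q)$. By the first paragraph there is $W'$ with $(p,q)\notin B(W')$. Then $B(W+W')\subset B(W)\cap B(W')$ is strictly smaller than $B(W)$, a contradiction. Hence $B(W)=\emptyset$.
\end{proof}

\section{Proof of Theorem \ref{th:gp} and Corollary \ref{co:runge}}\label{sec:gp}

The shear moves only four coordinates. The fifth one enters through the following dimension count, which requires no compactness.

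\begin{lemma}\label{lem:count}
Let $Y\colon M\to\C^2$ be a smooth map, $h\colon M\to\R$ a nonconstant harmonic function, and $\Pcal\subset M\times M$ an open set. Let $w\mapsto S_w$ be a linear map from a finite-dimensional real vector space $W$ to the space of smooth maps $M\to\C^2$. Assume that $w\mapsto S_w(q)-S_w(p)$ maps $W$ onto $\C^2$ for every $(p,q)\in\Pcal$. Then, for almost every $w\in W$, the map $(Y+S_w,h)\colon M\to\C^2\times\R$ takes different values at $p$ and $q$ for all $(p,q)\in\Pcal$.
\end{lemma}

\begin{proof}
By the surjectivity assumption, the set
\[
Z=\{(w,p,q)\in W\times\Pcal: Y(p)+S_w(p)=Y(q)+S_w(q)\}
\]
is a smooth bundle over $\Pcal$ whose fibers are affine spaces of real dimension $\dim W-4$.

Consider $N=\{(p,q)\in\Pcal:h(p)=h(q)\}$. It is a smooth hypersurface of $\Pcal$, except possibly at the countably many pairs of critical points of $h$. Thus $N$ is a countable union of manifolds of dimension at most $3$. The part of $Z$ lying over $N$ is then a countable union of manifolds of dimension at most $\dim W-1$, and its projection to $W$ has measure zero. Every $w$ outside this projection has the required property.
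\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gp}]
If $X(M)$ lies in a plane, completeness makes $X$ a covering of that plane. So $X$ is an embedding, and we take $X^j=X$. From now on we assume that $X$ is nonflat, and we write $\phi=2\di X$.

\smallskip\noindent{\em Step 1: Choice of coordinates.}
We claim that, after a rotation of $\R^n$:
\begin{enumerate}[\rm (a)]
\item the forms $\alpha_1$ and $\alpha_2$ in \eqref{eq:ab} are linearly independent over $\C$;
\item $\phi_5$ has a pole at every point of $E$.
\end{enumerate}
Since $X$ is nonflat, there are two points of $M$ at which the values $\xi,\xi'\in\C^n$ of $\phi$, in local coordinates, are linearly independent. Let $\lambda_1(z)=z_1+\igot z_2$ and $\lambda_2(z)=z_3+\igot z_4$. For $n\ge5$ the representation of $SO(n)$ on $\bigwedge^2\C^n$ is irreducible, so the orbit of $\xi\wedge\xi'$ spans it. Hence the real-analytic function
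\[
SO(n)\ni R\longmapsto(\lambda_1\wedge\lambda_2)(R\xi\wedge R\xi')
\]
is not identically zero. It follows that (a) holds for an open dense set of rotations.

At each point of $E$ the leading Laurent coefficient of $\phi$ is a nonzero vector. The fifth component of its image under $R$ is nonzero for an open dense set of rotations $R$. Intersecting these finitely many sets proves the claim. Note that $X_5$ is nonconstant by (b).

\smallskip\noindent{\em Step 2: The family.}
Set $M'=\Sigma\setminus\{e\}$ and $\Lambda'=\Lambda\cup(E\setminus\{e\})$. If $\Lambda'$ is empty, we first replace $\Lambda$ by a single point of $M$. By the Riemann--Roch theorem there is a nonzero $\chi\in\Acal(M')$ vanishing on $\Lambda'$ to such a high order that
\[
\omega_1=\chi\alpha_1,\qquad \omega_2=\chi\alpha_2
\]
are regular on $M'$ and vanish to order at least $k$ on $\Lambda'$. These forms are linearly independent by (a).

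Apply Lemma \ref{lem:finite} to $M'$, $\Lambda'$, $\omega_1$, and $\omega_2$, and let $W$ be the resulting space. For $\gamma\in W$ write $I_\gamma=(u_\gamma,v_\gamma)$. These functions satisfy \eqref{eq:uv} with the multiplier $\gamma\chi$. By (b) and Lemma \ref{lem:shear},
\[
X^\gamma=X+\big(\tfrac12\bar v_\gamma,\,-\tfrac12\bar u_\gamma,\,0\big)
\]
is a complete conformal minimal immersion of $M$ with finite total curvature and with the same flux as $X$.

The functions $u_\gamma$ and $v_\gamma$ are holomorphic on $M'$, vanish to order at least $k+1$ on $\Lambda'$, and depend linearly on $\gamma$. Therefore conditions (I), (II), and (III) hold for $X^j=X^{\gamma_j}$ whenever $\gamma_j\to0$ in $W$.

\smallskip\noindent{\em Step 3: Injectivity.}
Let $\Pcal\subset M\times M$ be given by \eqref{eq:pairs}. Since $\Lambda'\cap M=\Lambda$, the map \eqref{eq:diff} is surjective for all pairs in $\Pcal$. We may thus apply Lemma \ref{lem:count} with
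\[
Y=(X_1+\igot X_2,\,X_3+\igot X_4),\qquad h=X_5,\qquad S_\gamma=\big(\tfrac12\bar v_\gamma,-\tfrac12\bar u_\gamma\big).
\]
For almost every $\gamma\in W$, the map $X^\gamma$ separates all pairs in $\Pcal$. It also separates distinct points of $\Lambda$, because it agrees with $X$ there. So $X^\gamma$ is an injective proper immersion, that is, an embedding. Choosing a sequence of such parameters $\gamma_j\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:runge}]
Theorem \ref{th:AL} gives a complete immersion of finite total curvature with the required approximation, jets, and flux. It agrees with $X$ on $\Lambda$, so it is injective there, and Theorem \ref{th:gp} applies to it.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Lemma \ref{lem:finite} gives no bound on the poles of the functions in $W$. To bound the total curvature we construct the initial surface and the family explicitly. For a divisor $D$ on $\Sigma$, let $L(D)$ and $\Omega(D)$ denote the spaces of meromorphic functions and of meromorphic $1$-forms whose divisor is at least $-D$. We regard $E$ as a reduced divisor.

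\smallskip\noindent{\em Step 1: The initial surface.}
Choose a divisor $D\ge E$ supported on $E$, of degree $d=2g+s+1$. It is very ample and $\dim L(D)=g+s+2\ge3$. Hence $L(D)$ embeds $M$ in $\C^{g+s+1}$, and a generic linear projection of this affine curve to $\C^2$ is an immersion. We obtain $x,y\in L(D)$ such that the polar divisor of $x$ is exactly $D$, and such that $dx$ and $dy$ are linearly independent and have no common zero in $M$.

The exact forms
\[
\alpha_1=dx,\quad \alpha_2=dy,\quad \beta_1=-x^2dx,\quad \beta_2=0,\quad \phi_5=x\,dx
\]
satisfy \eqref{eq:null}. They define a conformal minimal immersion $M\to\R^5$ to which Lemma \ref{lem:shear} applies. Suppose that $u,v\in\Acal(M)$ satisfy
\begin{equation}\label{eq:parallel}
du\,dy=dv\,dx.
\end{equation}
Then $\gamma=du/dx=dv/dy$ is regular on $M$, since $dx$ and $dy$ have no common zero there. By Lemma \ref{lem:shear},
\begin{equation}\label{eq:explicit}
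X_{u,v}=\frac12\Big(x+\overline{v-x^3/3},\ \ y-\bar u,\ \ \Re (x^2)\Big)\colon M\to\C^2\times\R
\end{equation}
is a complete conformal minimal immersion of finite total curvature.

\smallskip\noindent{\em Step 2: Solving \eqref{eq:parallel}.}
Primes denote derivatives in a local coordinate, and we identify differentials with their coefficients. Consider the meromorphic cubic differential
\[
\Wcal=(dx)^2\,d(dy/dx)=x'y''-y'x''.
\]
It is nonzero because $dy/dx$ is nonconstant. Write its divisor as $Z+Z_E$, where $Z\ge0$ is supported in $M$ and $Z_E$ is supported on $E$. The function $dy/dx$ is holomorphic at the points of $E$, so
\begin{equation}\label{eq:Z}
Z_E\ge-2D-2E,\qquad \deg Z+\deg Z_E=6g-6,\qquad \deg Z\le6g-6+2d+2s.
\end{equation}

To a meromorphic $1$-form $\psi$ on $\Sigma$ we associate the meromorphic functions
\begin{equation}\label{eq:psi}
u_\psi=\frac{(dx)^2d(\psi/dx)}{\Wcal}=\frac{\psi'x'-\psi x''}{\Wcal},\qquad
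v_\psi=\frac{(dy)^2d(\psi/dy)}{\Wcal}=\frac{\psi'y'-\psi y''}{\Wcal}.
\end{equation}
They satisfy $u_\psi y'-v_\psi x'=\psi$ and $u_\psi y''-v_\psi x''=\psi'$. Differentiating the first identity and subtracting the second gives \eqref{eq:parallel}. For constants $a,b$, the form $\psi=a\,dy-b\,dx$ gives $(u_\psi,v_\psi)=(a,b)$.

Fix $e\in E$ and set
\[
D'=4D+(12g+4s)e,\qquad W=\{\psi\in\Omega(D'): u_\psi,v_\psi\in\Acal(M)\}.
\]
We claim that for all $p\ne q$ in $M$ the linear map
\begin{equation}\label{eq:onto}
W\ni\psi\longmapsto\big(u_\psi(q)-u_\psi(p),\ v_\psi(q)-v_\psi(p)\big)\in\C^2
\end{equation}
is surjective.

Put $Z'=2Z+2p+2q$. By \eqref{eq:Z} we have $\deg(D'-Z')\ge8>0$. By the Riemann--Roch theorem, the forms in $\Omega(D')$ therefore realize arbitrary jets modulo $Z'$. Given $(a,b)\in\C^2$, choose $\psi\in\Omega(D')$ which, modulo $Z'$, agrees with $a\,dy-b\,dx$ at $q$ and with $0$ at the other points of the support of $Z'$.

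Let $m$ be the order of $\Wcal$ at a point of this support. If the point is neither $p$ nor $q$, then $m\ge1$ and $\psi$ vanishes there to order at least $2m\ge m+1$. By \eqref{eq:psi}, $u_\psi$ and $v_\psi$ are holomorphic at that point. At $p$ the form $\psi$ vanishes to order at least $m+2$, so $u_\psi$ and $v_\psi$ are holomorphic and vanish at $p$. The same argument, applied to $\psi-(a\,dy-b\,dx)$, shows that $(u_\psi,v_\psi)$ is holomorphic at $q$ with value $(a,b)$. At all other points of $M$ we have $\Wcal\ne0$. Thus $\psi\in W$, and the claim follows.

\smallskip\noindent{\em Step 3: Conclusion.}
Since \eqref{eq:onto} is surjective, Lemma \ref{lem:count} applies with $h=\frac12\Re(x^2)$ and with $\Pcal$ the complement of the diagonal. For almost every $\psi\in W$, the immersion \eqref{eq:explicit} with $(u,v)=(u_\psi,v_\psi)$ is therefore injective, and hence an embedding.

It remains to count poles. Along $E$ the numerators in \eqref{eq:psi} have poles bounded by $D'+D+2E$. So $u_\psi,v_\psi\in L(D'')$, where
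\[
D''=D'+D+2E+Z_E.
\]
By \eqref{eq:Z} we have $D''\ge D'-D\ge3D$, so $x$, $x^2$, $x^3$, and $y$ also lie in $L(D'')$. The polar divisor of $\di X_{u,v}$ is thus at most $D''+E$. Since $\deg Z_E\le6g-6$, its degree satisfies
\[
\nu\le(4d+12g+4s)+d+3s+6g-6=28g+12s-1.
\]
By \eqref{eq:TC}, the total curvature is at most $2\pi(30g+12s-3)$ in absolute value. This proves Theorem \ref{th:main}. \qed

\section{Proof of Theorem \ref{th:null}}\label{sec:null}

The null quadric in $\C^3$ contains no $2$-plane, so the shear is not available. We replace it by a quadratic deformation, which becomes linear in the periods when the multiplier is a polynomial in one component of the curve.

\smallskip\noindent{\em Step 1: Reduction and notation.}
Theorem \ref{th:AL} with zero flux shows that $M$ has a complete conformal minimal immersion in $\R^3$ with regular, exact Weierstrass data. Their primitive is a regular null immersion with a pole at every point of $E$. Next let $G\colon M\to\C^3$ be any holomorphic null immersion. Applying the same theorem to $\Re G$ on large connected domains shows that $G$ is a limit of such regular null immersions.

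It therefore suffices to approximate a regular null immersion $F\colon M\to\C^3$ with a pole at every point of $E$. Choose linear coordinates on $\C^3$ in which $F=(f,h,A)$ and the nullity condition reads
\[
df\,dh+dA^2=0.
\]
Any null covector can serve as the first coordinate, so by a generic choice $f$ has a pole at every point of $E$. Then $f\colon M\to\C$ is proper, and it will not be changed.

Let $\Vcal_0=\{P\in\Acal(M):P\,df\text{ is exact}\}$. This space contains every polynomial in $f$. Fix $p_0\in M$, and for $P\in\Vcal_0$ set
\[
A_P=A+\int_{p_0}P\,df,\qquad \theta_P=dh-2P\,dA-P^2df.
\]
The triple $(df,\theta_P,dA_P)$ is null, and it has no zeros because it is the image of $dF$ under a pointwise invertible linear map. Whenever $\theta_P$ is exact, we thus obtain a proper regular null immersion
\[
F_P=\Big(f,\ h(p_0)+\int_{p_0}\theta_P,\ A_P\Big).
\]
If $Q$ is a polynomial in $f$, then
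\begin{equation}\label{eq:PQ}
\theta_{P+Q}=\theta_P-2Q\,dA_P-Q^2df.
\end{equation}
Both $A_{P+Q}-A_P$ and the primitives of $Q^2df$ are polynomials in $f$.

Let $C_1,\ldots,C_l$ be a system of curves for the single point $p_0$, so that they form a basis of $H_1(M;\Z)$. Define
\[
\Mcal(P)=\Big(\int_{C_a}f^i\,dA_P\Big)_{1\le a,i\le l},
\]
with the convention that $\det\Mcal(P)=1$ if $l=0$.

\smallskip\noindent{\em Step 2: We may assume that $\Mcal(0)$ is invertible.}
Suppose that $l>0$. The forms $dA,df,f\,df,\ldots,f^ldf$ are linearly independent. Indeed, otherwise $dA=R(f)\,df$ and $dh=-R(f)^2df$ for some polynomial $R$. Since $F$ is an immersion, $df$ would have no zeros. The proper map $f$ would then be a covering of $\C$, which forces $l=0$.

Consider the polynomial map
\[
\Vcal_0\ni P\longmapsto\Big(\Big(\int_{C_a}\theta_P\Big)_{1\le a\le l},\ \Mcal(P)\Big)\in\C^l\times\C^{l\times l}.
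\]
Its differential at $0$ has the components $-2\int_{C_a}P\,dA$ and $\int_{C_a}Pf^idf$. By Lemma \ref{lem:periods} these can be prescribed arbitrarily while keeping $\int_{C_a}P\,df=0$. Hence the restriction of the map to a suitable finite-dimensional subspace is a submersion at $0$. This subspace therefore contains arbitrarily small $P$ for which $\theta_P$ is exact and $\Mcal(P)$ is invertible. We replace $F$ by such an $F_P$.

\smallskip\noindent{\em Step 3: A generic choice of $P$.}
Any double point of a map $F_P$ lies in
\[
N=\{(p,q)\in M\times M:p\ne q,\ f(p)=f(q)\},
\]
which is empty or a complex curve. For $(p,q)\in N$ let $C_{l+1}$ be a path from $p$ to $q$, and set
\[
L(P,p,q)=A_P(q)-A_P(p),\qquad
\Delta(P,p,q)=\det\Big(\int_{C_a}f^i\,dA_P\Big)_{1\le a,i\le l+1}.
\]
Changing the path adds a combination of the first $l$ rows to the last one. So $\Delta$ is well defined, and both functions are holomorphic in $(p,q)$ and polynomial in $P$.

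We use the linearly independent forms $f^idf$, $0\le i\le l+1$. By Lemma \ref{lem:periods} there is a finite-dimensional space $W_1\subset\Vcal_0$ on which the periods $\int_{C_a}Pf^idf$, for $1\le a\le l$ and $1\le i\le l+1$, take arbitrary values. By Lemma \ref{lem:finite} with $\Lambda=\{p_0\}$, there is a finite-dimensional space $W_2\subset\Vcal_0$ on which all these periods vanish, while for every pair $p\ne q$ the $l+2$ integrals $\int_{C_{l+1}}Pf^idf$ take arbitrary values. Set $W=W_1+W_2$.

For every $(p,q)\in N$, the affine map sending $P\in W$ to $L(P,p,q)$ and to the entries of the matrix defining $\Delta(P,p,q)$ is then surjective. Thus $\{L=0\}$ has codimension one in $W$, and $\{L=\Delta=0\}$ has codimension two. As $\dim_\C N\le1$, the corresponding analytic subsets of $W\times N$ have dimension at most $\dim W$ and $\dim W-1$, respectively.

Apply Sard's theorem to the projections to $W$ of the smooth strata of these two sets. We find that for almost every $P\in W$:
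\begin{enumerate}[\rm (i)]
\item the set $N_P=\{(p,q)\in N:L(P,p,q)=0\}$ is at most countable;
\item $\Delta(P,p,q)\ne0$ for all $(p,q)\in N_P$.
\end{enumerate}
Fix such a $P$, small enough that $\Mcal(P)$ is invertible.

\smallskip\noindent{\em Step 4: Closing the periods and separating the remaining pairs.}
Since $\Mcal(P)$ is invertible, there are unique polynomials $Q_0$ and $Q_1$ in $f$, with $Q_0$ and $Q_1-f^{l+1}$ in the span of $f,\ldots,f^l$, such that
\[
2\int_{C_a}Q_0\,dA_P=\int_{C_a}\theta_P,\qquad \int_{C_a}Q_1\,dA_P=0,\qquad 1\le a\le l.
\]
For $c\in\C$ put $P_c=P+Q_0+cQ_1$. By \eqref{eq:PQ} the form $\theta_{P_c}$ is exact, so $F_{P_c}$ is a proper regular null immersion.

Suppose that $F_{P_c}(p)=F_{P_c}(q)$ with $p\ne q$. The first components give $(p,q)\in N$. Since $A_{P_c}-A_P$ is a polynomial in $f$, the third components give $(p,q)\in N_P$. As $f(p)=f(q)$, the last term of \eqref{eq:PQ} integrates to zero from $p$ to $q$. The second components therefore give
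\[
\int_{C_{l+1}}\big(\theta_P-2Q_0\,dA_P\big)-2c\int_{C_{l+1}}Q_1\,dA_P=0.
\]
Column operations show that
\[
\Delta(P,p,q)=\det\Mcal(P)\cdot\int_{C_{l+1}}Q_1\,dA_P,
\]
so the coefficient of $c$ is nonzero by (ii). Each pair in $N_P$ is thus a double point of $F_{P_c}$ for exactly one value of $c$. By (i), $F_{P_c}$ is injective for all but countably many $c$, and it is then a proper algebraic null embedding.

Finally, let $(P,c)\to(0,0)$ through such parameters. Since $\theta_0=dh$ is exact and $\Mcal(0)$ is invertible, the coefficients of $Q_0$ tend to zero and those of $Q_1$ stay bounded. Hence $F_{P_c}\to F$ uniformly on compact subsets of $M$. This proves Theorem \ref{th:null}. \qed

\end{document}
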